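# A short proof of the Patakfalvi–Waldron formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patakfalvi and Waldron proved that a normalized base change in characteristic $p$ lowers the canonical class by $p-1$ times an effective divisor. We deduce this from one case of the Leibniz rule, applied twice with two elements interchanged. The same computation gives their theorem on the conductor, without its properness hypothesis.

## 1. Introduction

A *variety* is an integral scheme of finite type over a field. All fields have characteristic $p>0$.

**Theorem 1.** *Let $X$ be a normal variety over $k$, with $k$ algebraically closed in $K(X)$. Let $k'/k$ be any field extension, $Y$ the normalization of $(X_{k'})_{\rm red}$, and $\phi\colon Y\to X$ the natural map. There is an effective Weil divisor $C$ on $Y$ with the following properties.*

*(a) $K_Y+(p-1)C\sim\phi^*K_X$.*

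*(b) If $X_{k'}$ is reduced, the conductor ideal of $Y\to X_{k'}$ is $\mathcal O_Y(-(p-1)C)$.*

*(c) If $H^0(X,\mathcal O_X)=k$, then $C=0$ if and only if $X_{k'}$ is normal.*

Part (a) is the main theorem of Patakfalvi and Waldron [PW, Theorem 1.1]. Part (b) contains [PW, Theorem 1.2], which assumes that $X$ is proper and concerns the divisorial part of the conductor. Part (c) is the nonvanishing criterion, due to Tanaka [T1] for proper $X$, that is used with (a) in applications.

### Earlier proofs

Tate [Ta] proved the genus change formula for curves. Schröer [S] reproved it using the results of Kiehl and Kunz on $p$-bases. In higher dimension, Tanaka [T1] obtained (a) without the factor $p-1$.

The proof of (a) in [PW] spreads $X$ out to a fibration over a perfect field. It then uses the correspondence between height one morphisms and foliations, and Ekedahl's canonical bundle formula [E]. Effectivity comes from embedding the foliation in a trivial bundle. The conductor theorem needs five further lemmas and a comparison of two divisors that uses properness.

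Tanaka [T2] and Ji–Waldron [JW] refine the formula, building on [PW] and on foliations. The recent account in [CWZ, §2.7] also uses foliations.

Nagamachi and Takamatsu [NT] give a different, local treatment of the geometrically integral case, which does not need properness. They compute the conductor of a degree $p$ base change by studying the completed normalization. There are two cases, according to the ramification index, and one uses the Frobenius coin problem.

### What is new

The contribution is the proof. Divisibility by $p-1$, effectivity and the conductor all come from the two formulas (3) and (4) below. We use no spreading out to a fibration, foliations, canonical bundle formula, existence theorem for $p$-bases, completion, or case distinction by ramification. Parts (b) and (c) each take one further paragraph. Section 5, which is not needed for Theorem 1, recovers the version for fibrations [PW, Theorem 3.1].

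Several ideas are borrowed. The substitute trace $\tau_t$, its transformation rule, and the plan of computing a different in steps of degree $p$ are Tate's [Ta]. Identity (1) is the usual computation of the principal symbol of $D^{p-1}$. The limit argument in Section 4 is standard; compare [S, Lemma 1.2]. The simplification comes from choosing an element $z$ whose derivative has least valuation, and then using (1) symmetrically in $t$ and $z$.

### Facts used

Besides standard commutative algebra, we use two formal properties of the dualizing sheaf $\omega_X=\mathcal O_X(K_X)$. Both hold in every characteristic; see [H] and [T1, §2.3].

* **(D1)** For a finite surjective morphism $\phi\colon Y\to X$ of normal $k$-varieties, $\phi_*\omega_Y\cong\mathcal Hom_X(\phi_*\mathcal O_Y,\omega_X)$ as $\phi_*\mathcal O_Y$-modules.
* **(D2)** The dualizing sheaf commutes with extension of the ground field. It is unchanged when the ground field is replaced by a subfield over which it is finite.

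As usual, Weil divisors are pulled back along finite surjections and ground field extensions by restricting to the regular locus of the target. This removes only sets of codimension at least two.

## 2. One identity, used twice

**Lemma 2.** *For every derivation $D$ of a field $L$ and all $u,x\in L$,*
$$(Du)^{p-1}x=-\sum_{i=0}^{p-1}u^{p-1-i}\,D^{p-1}(u^ix).\tag{1}$$

*Proof.* Extend $D$ to the polynomial ring $L[U]$ by $DU=0$, and expand $D^{p-1}\big((u-U)^{p-1}x\big)$ by the Leibniz rule. A term is divisible by $u-U$ unless each of the $p-1$ factors $u-U$ is differentiated exactly once. Hence
$$D^{p-1}\big((u-U)^{p-1}x\big)\equiv(p-1)!\,(Du)^{p-1}x \pmod{u-U}.$$
Now $(p-1)!=-1$ and $(u-U)^{p-1}=(u^p-U^p)/(u-U)=\sum_i U^{p-1-i}u^i$. Substitute these and put $U=u$. ∎

Let $L/K$ be purely inseparable of degree $p$. For $t\in L\setminus K$ we have $L\cong K[T]/(T^p-t^p)$, so there is a unique $K$-derivation $\partial_t$ of $L$ with $\partial_tt=1$. Put $\tau_t=-\partial_t^{\,p-1}$. This is the $K$-linear surjection
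$$\tau_t\colon L\to K,\qquad a_0+a_1t+\dots+a_{p-1}t^{p-1}\longmapsto a_{p-1}.$$

**Lemma 3.** *Let $A$ be a discrete valuation ring with fraction field $K$, whose integral closure $B$ in $L$ is finite over $A$. For each $t\in L\setminus K$ there is $f\in L^\times$ such that*
$$\{x\in L:\tau_t(xB)\subset A\}=f^{p-1}B .$$
*If $t\in B$, then $f\in B$.*

*Proof.* The ring $B=\{x\in L:x^p\in A\}$ is a discrete valuation ring, and $B\cap K=A$. Since $\partial_t(B)$ is a nonzero finitely generated $A$-module, we can choose $z\in B$ such that $\partial_tz$ has least valuation. Put $f=1/\partial_tz$. Then $\partial_z=f\partial_t$ maps $B$ into $B$. Therefore $\tau_z(B)\subset B\cap K=A$, and $f=\partial_zt$ lies in $B$ if $t$ does.

Apply (1) with $(D,u)=(\partial_t,z)$ and with $(D,u)=(\partial_z,t)$. For all $x,b\in L$ we get
$$f^{1-p}x=\sum_{i=0}^{p-1}z^{p-1-i}\,\tau_t(z^ix),\tag{3}$$
$$f^{p-1}b=\sum_{i=0}^{p-1}t^{p-1-i}\,\tau_z(t^ib).\tag{4}$$
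If $\tau_t(xB)\subset A$, then (3) gives $f^{1-p}x\in A[z]\subset B$. Conversely, for $b\in B$, the coefficient of $t^{p-1}$ in (4) is $\tau_t(f^{p-1}b)=\tau_z(b)$, which lies in $A$. ∎

## 3. Purely inseparable morphisms

Let $\phi\colon Y\to X$ be a finite surjective morphism of normal $k$-varieties such that $L=K(Y)$ is purely inseparable over $K=K(X)$. Choose a tower of extensions of degree $p$,
$$K=L_0\subset L_1\subset\dots\subset L_r=L,\qquad L_i=L_{i-1}(t_i),$$
and put $\tau=\tau_{t_1}\circ\dots\circ\tau_{t_r}\colon L\to K$. This is a $K$-linear surjection.

**Proposition 4.** *There is a Weil divisor $C$ on $Y$ such that, for each nonempty affine open $\operatorname{Spec}A\subset X$ with preimage $\operatorname{Spec}B$,*
$$\{x\in L:\tau(xB)\subset A\}=\Gamma\big(\operatorname{Spec}B,\ \mathcal O_Y(-(p-1)C)\big).\tag{5}$$
*It satisfies $K_Y+(p-1)C\sim\phi^*K_X$, and it is effective on any open set where all the $t_i$ are regular.*

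*Proof.* The space $\operatorname{Hom}_K(L,K)$ is one-dimensional over $L$. So $x\mapsto\tau(x\,\cdot)$ identifies the left side of (5) with $\operatorname{Hom}_A(B,A)$, and these modules form a coherent fractional ideal $\mathcal I$ on $Y$. Since $A$ is normal, the condition $\tau(xB)\subset A$ can be tested at the height one primes of $A$. Hence $\mathcal I=\mathcal O_Y(-\Delta)$ for a Weil divisor $\Delta$. Over the regular locus of $X$, (D1) reads $\omega_Y\cong\mathcal I\otimes\phi^*\omega_X$. Thus $K_Y+\Delta\sim\phi^*K_X$.

To compute $\Delta$, localize at a height one prime of $A$. The rings $B_i=B\cap L_i$ are then discrete valuation rings, finite over $A$. Let $f_i\in L_i^\times$ be the element given by Lemma 3 for $B_{i-1}\subset B_i$ and $t_i$. We claim that
$$\{x\in L:\tau(xB)\subset A\}=(f_1\cdots f_r)^{p-1}B .$$
This is clear for $r=0$. For $r>0$, put $g=f_1\cdots f_{r-1}\in L_{r-1}$. The map $\tau_{t_r}$ is $L_{r-1}$-linear, so $\tau_{t_r}(xB)$ is a $B_{r-1}$-module. Induction and then Lemma 3 give
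$$\tau(xB)\subset A\iff\tau_{t_r}(xB)\subset g^{p-1}B_{r-1}\iff x\in(gf_r)^{p-1}B,$$
which proves the claim.

So $\Delta=(p-1)C$, where the coefficient of $C$ at the chosen prime is the valuation of $f_1\cdots f_r$. If all the $t_i$ lie in $B$, then so do all the $f_i$, and this coefficient is nonnegative. ∎

## 4. Proof of Theorem 1

### Step 1: $k'/k$ is finite and purely inseparable

In this step $X$ may be any normal variety. Put $K=K(X)$ and $L=K(Y)=Kk'$.

**(a)** Choose a tower $k=k_0\subset\dots\subset k_n=k'$ with $k_i=k_{i-1}(t_i)$ of degree $p$ over $k_{i-1}$. Each extension $Kk_i/Kk_{i-1}$ has degree $1$ or $p$. Discard those of degree $1$ and apply Proposition 4. The $t_i$ lie in $k'$, so they are regular on all of $Y$, and $C$ is effective. By (D2), the canonical class of $Y$ is the same over $k$ and over $k'$. This proves (a).

**(b)** If $X_{k'}$ is reduced, then $L=K\otimes_kk'$ and nothing was discarded. So $\tau$ restricts to a nonzero $k$-linear map $\lambda\colon k'\to k$. The pairing $(a,b)\mapsto\lambda(ab)$ is nondegenerate because $k'$ is a field. Let $(e_j)$ and $(e_j^*)$ be dual $k$-bases of $k'$. Then
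$$\tau\Big(e_j^*\sum_ia_ie_i\Big)=a_j\qquad(a_i\in K).\tag{6}$$
Take $A$ and $B$ as in (5), and put $R=A\otimes_kk'=\bigoplus_j Ae_j$. If $xB\subset R$, then $\tau(xB)\subset\tau(R)\subset A$. Conversely, if $\tau(xB)\subset A$, then (6) shows that every element of $xB$ has its coordinates in $A$, so $xB\subset R$. Thus the conductor $\{x:xB\subset R\}$ is the left side of (5).

**(c)** If $X_{k'}$ is normal, then $C=0$ by (b). Conversely, suppose that $C=0$. Taking $x=1$ in (5) shows that $\tau$ maps $H^0(Y,\mathcal O_Y)$ into $H^0(X,\mathcal O_X)=k$. So $\tau$ again restricts to a map $\lambda\colon k'\to k$, which is nonzero because $k'$ spans $L$ over $K$. Hence (6) holds for dual bases of $k'$, and the $e_j$ are linearly independent over $K$. Therefore $K\otimes_kk'=L$, and $X_{k'}$ is reduced. By (b) its conductor is the unit ideal, so it is normal.

### Step 2: $k'/k$ is arbitrary

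Let $S$ be a transcendence basis of $k'/k$, and let $k_s$ be the separable closure of $k(S)$ in $k'$. The scheme $X_{k_s}$ is normal because $k_s/k$ is separable. It is irreducible because $k$ is algebraically closed in $K(X)$; this is our only use of that hypothesis. By (D2) and flat base change for $H^0$, we may replace $(X,k)$ by $(X_{k_s},k_s)$. Now $k'/k$ is purely inseparable.

The finite morphism $Y\to X_{k'}$ is the base change of a finite morphism $Y_0\to X_\ell$, for some finite subextension $\ell/k$ of $k'/k$ [EGA, 8.8.2 and 8.10.5]. The following properties descend along the faithfully flat extension $k'/\ell$:

* $Y_0$ is normal and integral;
* $Y_0\to X_\ell$ is surjective, and is a closed immersion over the generic point of $X$.

So $Y_0$ is the normalization of $(X_\ell)_{\rm red}$. Let $C_0$ be the effective divisor on $Y_0$ given by Step 1, and let $C$ be its pullback to $Y=Y_0\otimes_\ell k'$. Then (a) follows from (D2).

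If $X_{k'}$ is reduced, so is $X_\ell$. The conductor is the annihilator of the coherent sheaf $\mathcal O_{Y_0}/\mathcal O_{X_\ell}$, so it commutes with flat base change. This gives (b), and with it the "if" part of (c). Finally, in (c), if $C=0$ then $C_0=0$, so $Y_0=X_\ell$ and $Y=X_{k'}$. ∎

## 5. Complement: the version for fibrations

To compare with [PW, Theorem 3.1], we first identify the divisor of Proposition 4 in height one.

**Lemma 5.** *In Proposition 4, suppose that $L^p\subset K$, and let $\mathcal F=\mathcal Hom(\Omega_{Y/X},\mathcal O_Y)$. Then $C$ is the divisor of the rational section $dt_1\wedge\dots\wedge dt_r$ of $(\det\mathcal F)^*$.*

*Proof.* Localize as in the proof of Proposition 4, and let $z_i\in B_i$ be the element chosen in Lemma 3. Formula (3) with $x=f_i^{p-1}b$, for $b\in B_i$, shows that $B_i=B_{i-1}[z_i]$. Since $z_i^p\in A$ and $[L:K]=p^r$, we get
$$B\cong A[Z_1,\dots,Z_r]/(Z_1^p-z_1^p,\dots,Z_r^p-z_r^p).$$
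So $\Omega_{B/A}$ is free on the $dz_i$. As $t_i\in K[z_1,\dots,z_i]$, the matrix expressing the $dt_i$ in terms of the $dz_j$ is triangular, with diagonal entries $f_i$. Its determinant $f_1\cdots f_r$ is the local equation of $C$. ∎

In particular, Ekedahl's formula $K_{Y/X}\sim(p-1)\det\mathcal F$ is a consequence of Proposition 4.

Now let $\mathcal X\to T$ be a dominant morphism of normal varieties. (Dominance is implicit in [PW, Theorem 3.1], whose proof shrinks $T$.) Let $T'\to T$ be a finite purely inseparable surjection from a normal variety. Let $\mathcal Z$ be the normalization of $(\mathcal X\times_TT')_{\rm red}$, with projection $q\colon\mathcal Z\to T'$.

**Corollary 6.**

*(i) $K_{\mathcal Z/\mathcal X}\sim(p-1)D$ for a Weil divisor $D$ such that $-D$ is effective over a nonempty open subset of $T'$.*

*(ii) Suppose that $\mathcal X\times_TT'$ is reduced and that $T$ and $T'$ are regular. Then the conductor ideal of $\mathcal Z\to\mathcal X\times_TT'$ is $\mathcal O_{\mathcal Z}(-(p-1)C)$ for a unique effective divisor $C$. It equals $-D$ over a nonempty open subset of $T'$.*

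*(iii) Suppose in addition that $T'\to T$ has height one. Let $\mathcal H$ and $\mathcal F$ be the duals of $\Omega_{T'/T}$ and $\Omega_{\mathcal Z/\mathcal X}$. Then $C$ is the divisor of the natural map $q^*(\det\mathcal H)^*\to(\det\mathcal F)^*$, which is the divisor constructed in [PW], and $C\sim q^*\det\mathcal H-D$.*

*Proof.* Choose a tower for $K(T')/K(T)$, with generators $t_i$ and functional $\lambda$. As in Step 1, it induces a tower for $K(\mathcal Z)/K(\mathcal X)$, with functional $\tau$. Proposition 4 gives divisors $C_{T'}$ and $C_{\mathcal Z}$. Then (i) holds with $D=-C_{\mathcal Z}$, over the open set where the $t_i$ are regular.

In (ii), no step is discarded, so $\tau$ extends $\lambda$. Regularity makes $T'\to T$ flat and $C_{T'}$ Cartier. Work over a small affine open $\operatorname{Spec}P\subset T$ with preimage $\operatorname{Spec}P'$, so that $P'$ is free over $P$ and $C_{T'}=\operatorname{div}(h)$ there. By (5), $\lambda(h^{p-1}\,\cdot)$ freely generates the $P'$-module $\operatorname{Hom}_P(P',P)$. Hence $P'$ has dual $P$-bases for the pairing $\lambda(h^{p-1}ab)$.

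For an affine open $\operatorname{Spec}A\subset\mathcal X$ over $\operatorname{Spec}P$, with preimage $\operatorname{Spec}B\subset\mathcal Z$, the argument of Step 1(b) now gives
$$xB\subset A\otimes_PP'\iff\tau(h^{p-1}xB)\subset A .$$
By (5), the conductor is $\mathcal O_{\mathcal Z}(-(p-1)C)$ with $C=C_{\mathcal Z}-q^*C_{T'}$. This divisor is effective because the conductor is an ideal. It equals $-D$ over the complement of $\operatorname{Supp}C_{T'}$.

Part (iii) follows by applying Lemma 5 to $C_{T'}$ and $C_{\mathcal Z}$, since the natural map sends $dt_1\wedge\dots\wedge dt_r$ to $dt_1\wedge\dots\wedge dt_r$. ∎
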